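# The sharp uniqueness threshold for a class of isotropic curvature problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivaki and Milman proved that origin-centred convex solutions of $\varphi(h,|Dh|)\mathcal K=h^{n+2}$ are spheres when $\varphi$ increases in both variables. We replace monotonicity in the second variable by $h\,\partial_1\varphi+n|Dh|\,\partial_2\varphi>0$ and show that the constant $n$ is optimal for $n\ge2$. For the isotropic $L_p$ dual Minkowski problem in $\mathbb R^{n+1}$, $n\geq 2$, and explicit intervals of $p$, we find the exact exponent at which uniqueness ends: $q=np/(p+1)$. For $-n-1<p\le -1-8n/9$ this requires no symmetry or centring assumption. A sharp Blaschke–Santaló inequality at the critical exponent follows.

## 1. Introduction

A *solution* always means a smooth positive function $h$ on $\mathbb S^n$ with $A=\nabla^2h+hI>0$. It is the support function of a convex body $K\subset\mathbb R^{n+1}$ with Gauss curvature $\mathcal K=1/\det A$. Put
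$$z=\nabla h,\qquad X=Dh=hx+z,\qquad r=|X|.$$
We call $K$ *origin-centred* if its centroid is $0$, and *symmetric* if $K=-K$. We study
$$h^{n+2}\det A=\varphi(h,r) \tag{1}$$
and its main example, the isotropic $L_p$ dual Minkowski problem
$$h^{1-p}r^{q-n-1}\det A=1. \tag{2}$$
Throughout,
$$a=n+1+p,\qquad \beta=q-n-1,\qquad \nu=-p-1=n-a,$$
so that (2) is (1) with $\varphi=h^ar^{-\beta}$.

### Previous results

Ivaki and Milman [IM, Theorem 1.3] proved that origin-centred solutions of (1) are spheres if $\partial_1\varphi\ge0$, $\partial_2\varphi\ge0$, and one of these inequalities is strict. For (2) with $a>0$ this covers $q\le n+1$. Without centring, the case $q=n+1$ is due to Brendle, Choi and Daskalopoulos [BCD], and other monotone nonlinearities are treated in [Sa, Iv, LW]. Hu and Ivaki [HI] proved uniqueness for (2), without centring, when $-n-1<p\le-1$ and $n\le q\le n+1$.

For $n\ge2$, $p<0$ and $q>n+1$, the best results I know are those of Li and Wan [LW]. For $a>0$ they prove uniqueness

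- among symmetric bodies, if $\beta+\beta^2/4\le a/(n+2)$;
- among all bodies, if $p\le-1$ and $\beta(1+\beta)\le a(n-a)/(n(n+2))$.

Chen, Chen and Li [CCL] found non-spherical solutions in parts of the region $q-p>2n+2$. The planar problem is classified in [LW2]. The recent papers [LL, Ra] concern the different regime $q=n+1$, $p<-n-1$.

### New results

**Theorem 1.** Let $\varphi$ be a positive $C^1$ function on $(0,\infty)^2$ such that
$$\partial_1\varphi\ge0,\qquad h\,\partial_1\varphi+n\,r\,\partial_2\varphi>0\qquad\text{for } 0<h\le r. \tag{H}$$

(a) Every origin-centred solution of (1) is a sphere centred at the origin.

(b) For $n\ge2$, statement (a) becomes false, even for symmetric bodies, if the constant $n$ in (H) is replaced by any $n'\in[0,n)$.

(c) For $1\le k<n$, every symmetric solution of $h^k\sigma_k(A)=\varphi(h,r)$ is a sphere centred at the origin. Here $\sigma_k$ is the $k$th elementary symmetric function, and "$>$" in (H) may be weakened to "$\ge$".

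Parts (a) and (c) strictly contain Theorems 1.3 and 1.6 of [IM].

For power nonlinearities we can go further. Define
$$q_*(p)=\frac{np}{p+1},\qquad \tau_n=\sqrt{\frac{3n}{n+2}},\qquad p_n=-1-\frac n{\tau_n}=-1-\sqrt{\frac{n(n+2)}3}.$$
For $p<-1$, the condition $q\le q_*(p)$ is equivalent to $\beta\le a/\nu$.

**Theorem 2.** Let $n\ge2$, $p>-n-1$ and $q>n+1$. A solution of (2) is a sphere centred at the origin in each of the following cases.

(a) $K$ is symmetric, and either $p\le p_n$ and $q\le q_*(p)$, or $p\ge p_n$ and $\beta\le \frac{3a}{n+2}-(\tau_n-1)^2$.

(b) $p\le-1-8n/9$ and $q\le q_*(p)$.

(c) $p<-1$, $\beta\le a/n$ and $\beta(1+\beta)\le 3a(n-a)/(n(n+2))$.

No symmetry or centring is assumed in (b) and (c). The range in (a) always includes $0<\beta\le a/n$. Thus (a) and (c) strictly enlarge the two Li–Wan ranges, for every $p>-n-1$ and every $p\in(-n-1,-1)$ respectively.

**Theorem 3.** Let $n\ge2$, $-n-1<p<-2$ and $q_*(p)<q<p+2n+2$. Then (2) has a non-spherical solution that is a symmetric body of revolution.

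This interval of $q$ is $a/\nu<\beta<a$, and it is nonempty because $\nu>1$. Combining Theorems 2 and 3 with [IM, HI] for $q\le n+1$ gives the exact threshold.

**Corollary 4.** Let $n\geq2$.

- If $-n-1<p\le p_n$ and $0<q<p+2n+2$, the unit sphere is the only symmetric solution of (2) **if and only if** $q\le np/(p+1)$.
- If $-n-1<p\le-1-8n/9$ and $n\le q<p+2n+2$, the unit sphere is the only solution of (2) **if and only if** $q\le np/(p+1)$.

Let $\rho_K$ be the radial function, $K^\circ$ the polar body, and $\|\cdot\|_q$ the $L^q$ norm for the uniform probability measure on $\mathbb S^n$.

**Corollary 5.** Let $n\ge2$ and $-n-1<p\le p_n$. Every symmetric convex body $K\subset\mathbb R^{n+1}$ satisfies
$$\|\rho_K\|_{q_*(p)}\,\|\rho_{K^\circ}\|_{|p|}\le1 .$$

Centred balls give equality. H. Chen [Ch] identified $q_*$ as the critical exponent for boundedness of this product. Corollary 5 gives the best constant, and its limit as $p\to-n-1$ is the classical Blaschke–Santaló inequality.

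I do not determine the threshold for $p>p_n$, or without symmetry for $p>-1-8n/9$.

The starting point is the method of [IM], with weighted position vectors as test functions as in [HI]; see also [LW]. The new ingredients are two multiplier inequalities (Sections 3 and 4), a barycentre estimate adapted to the critical exponent (Section 5), and a shooting argument (Section 6).

## 2. The basic inequality

Let $\mu$ be spherical Lebesgue measure, $dV=h\det A\,d\mu$ and $V=\int dV$. We repeatedly use
$$\operatorname{div}z=\operatorname{tr}A-nh,\qquad \nabla r=\frac{Az}{r},\qquad \langle Az,z\rangle\le|z|^2\operatorname{tr}A. \tag{3}$$

The local Brunn–Minkowski inequality [IM, Lemma 3.1] states that, for $f\in C^2(\mathbb S^n)$,
$$n\int f^2dV-\int h\langle A^{-1}\nabla f,\nabla f\rangle\,dV\le \frac nV\Big(\int f\,dV\Big)^2 .$$
Apply it to the coordinates of $r^jX$, where $j\in\mathbb R$, and sum. Since $dX=A$, the left side becomes
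$$\int r^{2j}\Big(nr^2-h\operatorname{tr}A-(2j+j^2)\frac{h\langle Az,z\rangle}{r^2}\Big)dV.$$
Let $\Phi=h^{n+2}\det A$. Adding $0=\int\operatorname{div}(\Phi h^{-n}r^{2j}z)\,d\mu$ gives
$$\int r^{2j}\Big(h\langle\nabla\log\Phi,z\rangle-j^2\frac{h\langle Az,z\rangle}{r^2}\Big)dV\le\frac nV\Big|\int r^jX\,dV\Big|^2. \tag{4}$$
This is a case of [HI, Lemma 3.3].

The right side of (4) vanishes if $K$ is symmetric. For $j=0$ it also vanishes if $K$ is origin-centred, because $\int X\,dV=(n+2)\int_Ky\,dy$.

## 3. General nonlinearities

The next proposition holds for every smooth $h>0$ with $A>0$. No equation is assumed. We write $\varphi_i=\partial_i\varphi$.

**Proposition 6.** Suppose that $\varphi_1\ge0$ and $h\varphi_1+nr\varphi_2\ge0$ for $0<h\le r$. Then, for every real $m\le n$,
$$\int h^{-m}\langle\nabla[\varphi(h,r)],z\rangle\,d\mu\ge0 .$$
Under (H), the inequality is strict unless $h$ is constant.

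*Proof.* For $s,t\in[0,1]$ define functions on $\mathbb S^n$ by
$$r_s=\sqrt{h^2+s^2|z|^2},\qquad \Lambda_t=t\,\varphi(h,r_t)+\int_t^1\varphi(h,r_s)\,ds,\qquad \Lambda=\max_{0\le t\le1}\Lambda_t .$$
Note that $\Lambda_1=\varphi(h,r)$. The functions $\Lambda_t$ are uniformly bounded in $C^1$, so $\Lambda$ is Lipschitz. Adding the integral of $\operatorname{div}(h^{-m}(\Lambda-\Lambda_1)z)$, which is zero, shows that the integral in the statement equals $\int h^{-m}\mathcal D\,d\mu$, where
$$\mathcal D=\langle\nabla\Lambda,z\rangle+(\Lambda-\Lambda_1)\Big(\operatorname{tr}A-nh-m\frac{|z|^2}h\Big).$$
We have $\mathcal D=0$ almost everywhere on $\{z=0\}$.

Fix a point at which $z\neq0$ and $\Lambda$ is differentiable, and let $t$ attain the maximum there. The nonnegative function $\Lambda-\Lambda_t$ vanishes at this point, so $\nabla\Lambda=\nabla\Lambda_t$ there. Put $\psi(s)=\varphi_2(h,r_s)/r_s$. From $r_s^2=(1-s^2)h^2+s^2r^2$ we get
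$$\partial_s\Lambda_s=s^2|z|^2\psi(s),$$
$$\langle\nabla[\varphi(h,r_s)],z\rangle=\varphi_1(h,r_s)|z|^2+\psi(s)\big((1-s^2)h|z|^2+s^2\langle Az,z\rangle\big). \tag{5}$$

*Case $t=1$.* Maximality gives $\psi(1)\ge0$. Hence $\mathcal D=\varphi_1|z|^2+\psi(1)\langle Az,z\rangle\ge0$, strictly under (H).

*Case $t<1$.* Maximality gives $t\psi(t)=0$ and
$$g(s):=-\int_t^su^2\psi(u)\,du=\frac{\Lambda_t-\Lambda_s}{|z|^2}\ge0\qquad(t\le s\le1).$$
By (5), the term $t\varphi(h,r_t)$ contributes $t\varphi_1|z|^2\ge0$ to $\mathcal D$. The terms of $\mathcal D$ containing $A$ add up to $g(1)(|z|^2\operatorname{tr}A-\langle Az,z\rangle)\ge0$. Drop these contributions and use $nh+m|z|^2/h\le nr^2/h$. With $\varphi_1,\varphi_2$ evaluated at $(h,r_s)$, we obtain
$$\begin{aligned}\frac{\mathcal D}{|z|^2}&\ge\int_t^1\Big(\varphi_1+(1-s^2)h\psi+\frac{ns^2r^2}{h}\psi\Big)ds\\&=\int_t^1\frac{h\varphi_1+nr_s\varphi_2}{h}\,ds-(n-1)h\int_t^1(1-s^2)\psi\,ds .\end{aligned}$$
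The first integral is nonnegative, and positive under (H). For the second,
$$-\int_t^1(1-s^2)\psi\,ds=\int_t^1(s^{-2}-1)g'\,ds=2\int_t^1s^{-3}g\,ds\ge0 .$$
There is no boundary term, since $g(t)=0$, and $g(s)=O(s^3)$ when $t=0$. ∎

**Proof of Theorem 1.** (a) Inequality (4) with $j=0$ reads $\int h^{-n}\langle\nabla[\varphi(h,r)],z\rangle d\mu\le0$. By Proposition 6, $h$ is constant.

(b) Choose $a>0$ with $n-a>\max(1,n')$, and then $\beta$ with
$$\frac a{n-a}<\beta<\frac a{\max(1,n')}.$$
The function $\varphi=h^ar^{-\beta}$ satisfies (H) with $n'$ in place of $n$. Theorem 3, proved independently in Section 6, gives a non-spherical symmetric solution.

(c) We follow the reduction in [IM]. Put $f=h\sigma_k$. For symmetric $K$, [IM, Lemma 3.2] states that
$$k\int r^2f\,d\mu\le\int\big(hf\sigma_1-(k+1)h^2\sigma_{k+1}\big)d\mu .$$
The tensor $N=\partial\sigma_{k+1}/\partial A$ is divergence-free, has trace $(n-k)\sigma_k$, and satisfies $\operatorname{tr}(NA)=(k+1)\sigma_{k+1}$. Integration by parts therefore gives
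$$\int\big((k+1)f|z|^2+h\langle\nabla f,z\rangle-2h\langle Nz,z\rangle\big)d\mu\le0 .$$
Since $A>0$, we have $N<\sigma_kI$. If $h$ is not constant, it follows that
$$0>\int\big((k-1)f|z|^2+h\langle\nabla f,z\rangle\big)d\mu=\int h^{2-k}\langle\nabla[\varphi(h,r)],z\rangle\,d\mu .$$
This contradicts Proposition 6 with $m=k-2$. ∎

## 4. Power nonlinearities

From now on $n\ge2$. Put
$$S=\frac{|z|^2}{r^2}=1-\frac{h^2}{r^2}\in[0,1),\qquad T=\frac{h\langle Az,z\rangle}{r^4}.$$
For a real number $\kappa<3$ define
$$\ell(S)=\sum_{i\ge0}c_iS^i,\qquad c_0=\frac13,\qquad c_i=\frac{2i+1-\kappa}{2i+3}\,c_{i-1}.$$
All coefficients are positive and the series converges on $[0,1)$. Hence $\ell>0$ and $\ell'>0$ there. The recursion says that
$$(1-S)(3\ell+2S\ell')+\kappa S\ell=1. \tag{6}$$
Set
$$L=S\ell\geq0,\qquad \Theta=1-\kappa L=(1-S)(3\ell+2S\ell')>0 .$$
We have $2(1-S)L'=\Theta-(1-S)\ell\le\Theta$. For $\kappa\ge0$ this gives $\Theta'\ge-\kappa\Theta/(2(1-S))$, and therefore
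$$\Theta\ge(1-S)^{\kappa/2}=(h/r)^\kappa\qquad(0\le\kappa<3). \tag{7}$$

**Proposition 7.** Let $p\in\mathbb R$, $\nu=-p-1$, $\kappa<3$ and $dW=h^pr^{1+\kappa}d\mu$. For every nonconstant smooth $h>0$ with $A>0$,
$$\int T\,dW<\int S\Big(\frac{n+2}3\,\Theta+\nu L\Big)dW .$$

*Proof.* Let $Z=h^{p+1}r^{\kappa-1}L(S)\,z$. By (3), $h\langle\nabla S,z\rangle/r^2=2(1-S)(T-S)$. Hence
$$\frac{\operatorname{div}Z}{h^pr^{1+\kappa}}=L\Big(\frac{h\operatorname{tr}A}{r^2}-n(1-S)-\nu S+(\kappa-1)T\Big)+2(1-S)L'\,(T-S).$$
Again by (3), $Lh\operatorname{tr}A/r^2\ge\ell T$. After this substitution the coefficient of $T$ is
$$\ell+(\kappa-1)S\ell+2(1-S)(\ell+S\ell'),$$
which equals $1$ by (6). Thus
$$\begin{aligned}\frac{\operatorname{div}Z}{h^pr^{1+\kappa}}&\ge T-S\Big(\nu L+(1-S)\big((n+2)\ell+2S\ell'\big)\Big)\\&=T-S\Big(\nu L+\frac{n+2}3\Theta\Big)+\frac{2(n-1)}3S^2(1-S)\ell' .\end{aligned}$$
The last term is positive wherever $z\ne0$. Integrate against $dW$. ∎

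Now let $h$ be a nonconstant solution of (2) with $\beta>0$. Given $j$, set
$$B=\beta+j^2>0,\qquad\kappa=1+2j-\beta,$$
and assume $\kappa<3$. Since $\Phi=h^ar^{-\beta}$ and $dV=h^pr^{-\beta}d\mu$, the left side of (4) equals $\int(aS-BT)\,dW$. Apply Proposition 7, using $\Theta+\kappa L=1$ and $\kappa a-B\nu=(1+j)^2a-nB$. The result is
$$\int S\Big[\Big(a-\frac{n+2}3B\Big)\Theta+\big((1+j)^2a-nB\big)L\Big]dW<\frac nV\Big|\int r^jX\,dV\Big|^2. \tag{8}$$

**Proof of Theorem 2(a).** Suppose that $h$ is nonconstant. Let $\tau=n/\nu$ if $p\le p_n$, and $\tau=\tau_n$ if $p\ge p_n$. Then $1<\tau\le\tau_n$. Take $j=\tau-1$, so that $\kappa<2\sqrt3-1<3$.

If $p\le p_n$, then $\beta\le a/\nu=j$ and $a=nj/\tau$, so $B\le j\tau=\tau^2a/n$. If $p\ge p_n$, the hypothesis says directly that $B\le 3a/(n+2)=\tau^2a/n$. In both cases
$$B\le\frac{(1+j)^2a}{n}\le\frac{3a}{n+2}.$$
So the left side of (8) is nonnegative. The right side is zero by symmetry, a contradiction. ∎

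## 5. Removing the symmetry assumption

Assume the hypotheses of Theorem 2(b) or (c), and suppose that $h$ is nonconstant. Then $0<\nu<n$ and $0<\beta<1$. Take $j=\beta$, so that
$$\kappa=1+\beta,\qquad B=\beta\kappa,\qquad dV=h^pr^{1-\kappa}d\mu.$$
Let $M=\int h^{p+1}x\,d\mu$. The identity
$$\int\nabla f\,d\mu=n\int fx\,d\mu \tag{9}$$
gives
$$\int h^pz\,d\mu=-\frac n\nu M,\qquad \int r^\beta X\,dV=\int h^pX\,d\mu=-\frac a\nu M.$$
With $\gamma=a/\nu$ and $\delta=a-\frac{n+2}3\beta(1+\beta)$, inequality (8) becomes
$$\int S\big[\delta\,\Theta+(a-\beta\nu)\kappa L\big]dW<n\gamma^2\,\frac{|M|^2}V. \tag{10}$$

**Proof of Theorem 2(c).** The hypotheses give $\delta\ge a^2/n$ and $a-\beta\nu\ge a^2/n$. So the left side of (10) is at least $\frac{a^2}n\int S\,dW$. By Cauchy–Schwarz, the right side is
$$\frac{a^2}{nV}\Big|\int h^pz\,d\mu\Big|^2\le\frac{a^2}n\int S\,dW .$$
This is a contradiction. ∎

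At $q=q_*$ the coefficient $a-\beta\nu$ vanishes. We then need a bound on $M$ that carries the extra factor $(h/r)^\kappa$ from (7).

**Lemma 8.** If $0<\kappa\le2$, $0\le\nu\le n$ and $2\kappa\le n+\nu$, then
$$|M|^2\le\int h^pr^{1-\kappa}d\mu\;\int S\,(h/r)^\kappa\,dW .$$

*Proof.* Fix $t>0$, and put $w=th^{-\kappa}$ and $C=h/r$, so that $C^2+S=1$. Applying (9) to $f=h^{p+1}/(1+w^2)$ gives
$$M=\int h^p\,\frac{w^2hx+\eta z}{1+w^2}\,d\mu,\qquad\eta=\frac1n\Big(\frac{2\kappa w^2}{1+w^2}-\nu\Big).$$
The assumptions give $|\eta|\le1$. Since $x\perp z$, the numerator has length at most $r\sqrt{w^4C^2+S}$. By the arithmetic–geometric mean inequality,
$$2w\sqrt{w^4C^2+S}\le w^2+w^4C^2+S=(1+w^2)(w^2C^2+S).$$
Using also $C^2\le C^\kappa$, we obtain
$$2|M|\le\int h^pr\Big(wC^\kappa+\frac Sw\Big)d\mu=t\int h^pr^{1-\kappa}d\mu+\frac1t\int SC^\kappa\,dW .$$
Minimise over $t$. ∎

**Proof of Theorem 2(b).** Here $\nu\ge8n/9$, so $\beta\le\gamma\le1/8$. In particular $a-\beta\nu\ge0$, and Lemma 8 applies. Put $\tau=1+\gamma\le9/8$, so that $a=n\gamma/\tau$. Since $(n+2)/(3n)\le2/3$ and $\gamma\tau\le9/64$,
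$$\delta\ge\frac{n\gamma}\tau\Big(1-\frac{n+2}{3n}\tau^2\Big)\ge\frac{n\gamma}{\tau}\cdot\frac{10}{64}\ge n\gamma^2 .$$
By (7), the left side of (10) is at least $n\gamma^2\int S(h/r)^\kappa dW$. By Lemma 8, the right side is at most this quantity. This is a contradiction. ∎

## 6. Non-uniqueness above the threshold

We prove Theorem 3. Its hypotheses are $0<a<n-1$ and $a/(n-a)<\beta<a$.

### Step 1. The shooting problem

Parametrise the meridian $(\rho,\zeta)$ of a hypersurface of revolution by its outer normal $(\sin\alpha,\cos\alpha)$, where $\rho$ is the distance to the axis. Then $h=\rho\sin\alpha+\zeta\cos\alpha$ and $r^2=\rho^2+\zeta^2$. The principal radii are $\lambda$ along the meridian and $u=\rho/\sin\alpha$ in the other $n-1$ directions. With $F=h^{p-1}r^{-\beta}$, equation (2) becomes
$$\rho_\alpha=\lambda\cos\alpha,\qquad\zeta_\alpha=-\lambda\sin\alpha,\qquad\lambda=Fu^{1-n}. \tag{11}$$
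We impose $\rho(0)=0$ and $\zeta(0)=H>0$.

Near $\alpha=0$ we solve the fixed-point problem
$$u=\Big(\frac n{\sin^n\alpha}\int_0^\alpha F\sin^{n-1}t\,\cos t\,dt\Big)^{1/n},\qquad\zeta=H-\int_0^\alpha Fu^{1-n}\sin t\,dt .$$
Work with bounded even holomorphic functions on $\{|\alpha|<\varepsilon\}$, real on the real axis, near the constant pair $(F(H,H)^{1/n},H)$. The map moves this pair by $O(\varepsilon^2)$. The derivative of its first component in $\zeta$ is $O(1)$. Its other three partial derivatives are $O(\varepsilon^2)$, since $u$ enters $h$ and $r^2$ with a factor $\sin^2\alpha$.

For small $\varepsilon$ the map is therefore a contraction of the ball of radius $\varepsilon^{3/2}$ in the norm $\varepsilon\|u\|_\infty+\|\zeta\|_\infty$. This gives a solution that is smooth at the pole, has $\lambda(0)=u(0)$, and depends continuously on $H$.

Continue this solution while $\alpha<\pi/2$ and $\zeta>0$, and call the endpoint $\alpha_H$. Away from the pole, $\rho$, $h$ and $r$ have positive lower bounds, because $\rho$ increases and $r\geq h\ge\rho\sin\alpha$. So $\lambda$ is bounded, and the solution extends beyond $\alpha_H$. Exactly one of the following holds:

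- **(I)** $\alpha_H=\pi/2$ and $\zeta(\alpha_H)>0$;
- **(II)** $\alpha_H<\pi/2$ and $\zeta(\alpha_H)=0$;
- **(III)** $\alpha_H=\pi/2$ and $\zeta(\alpha_H)=0$.

Since $\zeta_\alpha<0$, conditions (I) and (II) are open in $H$.

In case (III), $h_\alpha(\pi/2)=-\zeta(\pi/2)=0$. The equation $(h_{\alpha\alpha}+h)(h+h_\alpha\cot\alpha)^{n-1}=F$ is invariant under $\alpha\mapsto\pi-\alpha$. Reflection therefore gives a smooth symmetric solution of (2). It is non-spherical if $H\ne1$, since the only centred sphere solving (2) is the unit sphere.

We show that (II) fails for $H>1$ close to $1$, and that (I) fails for large $H$. Since $(1,\infty)$ is connected, (III) then holds for some $H>1$.

### Step 2. New variables

On $(0,\alpha_H)$ put
$$s=\frac{\rho\sin\alpha}h,\qquad P=hu,\qquad Q=\frac{h\zeta}{\cos\alpha},\qquad E=\frac QP,$$
$$e^y=\frac{\lambda h\cos\alpha}{u\zeta},\qquad w=\tanh\frac y2 .$$
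By (11), $(\log(\sin\alpha/h))_\alpha=\zeta/(h\sin\alpha)>0$, and $(\log\rho)_\alpha$ is $e^y$ times this quantity. Also $1-s=\zeta\cos\alpha/h$. Hence $s$ increases from $0$ to $1$, and we use it as the variable, with primes denoting $d/ds$.

The same two derivatives give $(\log P)'=w/s$. Next, $\rho^2=Ps$ and $\zeta^2=Q(1-s)$, while (11) gives $(\rho^2)'/P+(\zeta^2)'/Q=0$. It follows that
$$(\log Q)'=-\frac w{1-s},\qquad(\log E)'=-\frac w{s(1-s)}. \tag{12}$$
Differentiating $r^2=Ps+Q(1-s)$ and $h^{-2}=s/P+(1-s)/Q$ gives
$$(\log r)'=-\frac{1+w}2f_1,\qquad(\log h)'=-\frac{1-w}2f_2,$$
where
$$f_1=\frac{E-1}{s+E(1-s)},\qquad f_2=\frac{E-1}{Es+1-s}.$$
Finally, $\Phi=h^ar^{-\beta}$ equals $h^{n+2}\lambda u^{n-1}=P^nQe^y$. Therefore
$$y'=(\log\Phi)'-\frac{nw}s+\frac w{1-s},\qquad(\log\Phi)'=\frac\beta2(1+w)f_1-\frac a2(1-w)f_2. \tag{13}$$

The initial values are $y(0)=0$ and $E(0)=H^{(q-p)/n}$. As $s\to1$, we have $y\to-\infty$ in case (I), and $E\to0$ in case (II).

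### Step 3. $H$ slightly larger than $1$

For $H=1$ the solution is the unit sphere. Since $a>\beta$, continuous dependence gives $a-\beta h\lambda/r^2>0$ on $[0,\alpha_H]$ when $H$ is near $1$. From $rr_\alpha=\lambda h_\alpha$ we get
$$(\log\Phi)'=\Big(a-\beta\frac{h\lambda}{r^2}\Big)(\log h)',$$
which is negative wherever $E>1$. By (13),
$$\Big(s^{n/2}(1-s)^{1/2}\sinh\frac y2\Big)'=\frac12s^{n/2}(1-s)^{1/2}\cosh\frac y2\;(\log\Phi)' .$$
So as long as $E>1$ we have $w<0$, and then $E$ increases by (12). For $H>1$ we have $E(0)>1$, so $E>1$ throughout. This excludes (II).

### Step 4. Large $H$

The hypothesis $\beta>a/(n-a)$ is equivalent to $-\frac\beta{2+\beta}<-\frac a{2n-a}$. Choose $w_*$ strictly between these numbers. Then $w_*\in(-1,0)$ and
$$nw_*+\frac a2(1-w_*)<0,\qquad2c:=w_*+\frac\beta2(1+w_*)>0. \tag{14}$$
Let $y_*=2\operatorname{artanh}w_*$ and $\Gamma=n+a+\beta$. Fix $s_1\in(\frac12,1)$, independent of $H$, such that
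$$\Gamma\,\frac{1-s_1}{s_1}<\frac12,\qquad y_*+c\log\frac1{2(1-s_1)}-\Gamma\ge\log3. \tag{15}$$
For all $E>0$ we have $-1/s\le f_1\le1/(1-s)$ and $f_2\le1/s$.

First, $E\to\infty$ uniformly on $[0,s_1]$ as $H\to\infty$. Indeed, as long as $E\ge1$ and $s\le s_1$, (13) gives $y'\le-nw/s+C_1$ with $C_1=(1+\beta)/(1-s_1)$. Hence $y\le C_1s$ and $w\le C_1s/2$. By (12), $\log E\ge\log E(0)-C_2$ with $C_2$ independent of $H$. Since $E(0)\to\infty$, the claim follows.

Consequently $(1-s)f_1\to1$ uniformly on $[0,s_1]$. For large $H$, (13) gives
$$y'\ge\frac{w+\frac\beta2(1+w)-c}{1-s}-\frac{nw+\frac a2(1-w)}s\qquad(0<s\le s_1).$$
By (14) the right side is positive when $w=w_*$. Since $w(0)=0$, we get $w>w_*$ on $[0,s_1]$. Therefore $y'\ge c/(1-s)-2\Gamma$ on $[\frac12,s_1]$. Integrating and using (15) gives $y(s_1)\ge\log3$, that is, $w(s_1)\ge\frac12$.

Finally, (13) always implies $y'\ge w/(1-s)-\Gamma/s$. By (15), this is positive when $s\ge s_1$ and $w\ge\frac12$. Thus $y\ge\log3$ on $[s_1,1)$, which excludes (I). Theorem 3 is proved. ∎

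## 7. Proof of Corollary 5

By continuity in $q$, it suffices to show that
$$J(K):=\|\rho_K\|_q\|\rho_{K^\circ}\|_{|p|}\le1\qquad\text{for }n+1<q<q_*(p).$$
We use the standard variational argument; compare [CCL].

*A maximiser exists.* The functional $J$ is invariant under dilations and rotations. So assume that the John ellipsoid of $K$ has coordinate semi-axes $b_1,\dots,b_n\le b_{n+1}=1$, and put $b=b_1\cdots b_n$. Then
$$\int\rho_K^q\,d\mu=q\int_K|y|^\beta dy\le Cb .$$
Since $K^\circ\subset\prod_i[-1/b_i,1/b_i]$ and $|y|^{-a}\le\prod_{i\le n}|y_i|^{-a/n}$ with $a<n$,
$$\int\rho_{K^\circ}^{|p|}\,d\mu=|p|\int_{K^\circ}|y|^{-a}dy\le Cb^{-\nu/n}.$$
Hence $J(K)\le Cb^{1/q-1/q_*}$, with $C$ independent of $K$. Along a maximising sequence $b$ is therefore bounded below. Blaschke's selection theorem gives a symmetric maximiser $K$, with support function $h$.

*The maximiser is a ball.* Let $\widetilde C$ be the image under the Gauss map $\mathbf n$ of the measure $|y|^\beta\langle y,\mathbf n(y)\rangle\,d\mathcal H^n$ on $\partial K$. For an even continuous $f$, let $K_\varepsilon$ be the Wulff shape of $he^{\varepsilon f}$. The variational formula of [HLYZ] states that
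$$\frac d{d\varepsilon}\Big|_{\varepsilon=0}\int\rho_{K_\varepsilon}^q\,d\mu=q\int f\,d\widetilde C .$$
Since $\rho_{K_\varepsilon^\circ}\ge e^{-\varepsilon f}/h$, the product $\|\rho_{K_\varepsilon}\|_q\|e^{-\varepsilon f}/h\|_{|p|}$ is maximal at $\varepsilon=0$. Differentiating gives $\widetilde C=c\,h^p\mu$ for some $c>0$.

In particular, the surface area measure of $K$ has a density bounded between two positive constants. By Caffarelli's regularity theory [Ca], this implies $h\in C^{1,\alpha}$ for some $\alpha>0$, and a Hölder density implies that $h$ has Hölder second derivatives. The density here is $c\,h^{p-1}r^{-\beta}$, so both statements apply. Schauder estimates then show that $h$ is smooth, with $A>0$.

A dilate of $K$ solves (2). By Theorem 2(a), $K$ is a centred ball, so $\max J=1$. ∎
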